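# YANG-LEE EDGE SINGULARITIES ON HIERARCHICAL LATTICES OF BOUNDED COORDINATION NUMBER

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zeros of the Ising partition function are studied on all symmetric hierarchical lattices of bounded coordination number. It is proved that, at every temperature, their integrated density near the Yang-Lee edge obeys one of three laws, only one of which is a power law. For an explicit class of lattices, with or without loops, the exponents are obtained in closed form from a matching polynomial. A self-similar tree is exhibited whose edge exponent varies continuously with temperature.

**P.A.C.S. numbers:** 05.50.+q, 64.60.Ak, 64.60.Fr, 75.10.Hk

The theorem of Lee and Yang [1,2] places the zeros of the partition function of an Ising ferromagnet at imaginary values $h=i\theta$ of the reduced field. In the paramagnetic phase the zeros leave a gap $|\theta|<\theta_c$, whose ends are the Yang-Lee (YL) edges. Their density is expected to behave as $(\theta-\theta_c)^\sigma$, with $\sigma$ independent of temperature [3,4]. The chain has $\sigma=-1/2$, while $\sigma=-1/6$ is predicted in two dimensions [5] and $\sigma=1/2$ above six [4]. At infinite temperature the problem reduces to one of dimers with negative activity [6].

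On fractals the edge has been studied one family of lattices at a time. Knežević and Southern [7,8] found nontrivial exponents, again independent of temperature. Knežević and Elezović-Hadžić [9] expanded the recursion relations of treelike lattices of coordination number $p$ about a singular fixed point, and obtained $\sigma=\ln p/\ln(1+\sqrt{1+4p})-1$. Convergence to that point was inferred numerically. They also noticed that their correlation length exponent equals that of the Gaussian model, where similar singular fixed points appear [10,11]. Later, M. and D. Knežević found correlation lengths growing as a power of $|\ln(\theta-\theta_c)|$ [12], or as an exponential of its square root [13], on particular Sierpinski-type lattices. Rigorous dynamical studies of zeros exist for the diamond lattice [14], the Cayley tree [15], and the hard-core gas on recursive graphs [16]. To our knowledge, no classification of edge singularities has been given.

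In this Letter we give one for all symmetric hierarchical lattices of bounded coordination number. Let $N(\delta)$ be the limiting number of zeros per site in $0<\theta\le\theta_c+\delta$. We prove that, at every finite nonzero temperature, one of the laws

$$N\asymp\delta^{1+\sigma},\qquad N\asymp\exp\big(-A\sqrt{\ln(1/\delta)}\big),\qquad N\asymp[\ln(1/\delta)]^{-A'}\tag{1}$$

holds as $\delta\to0^+$. Here $1+\sigma$, $A$ and $A'$ are positive, and $\asymp$ means that the ratio of the two sides stays between positive constants. We then derive the closed formulas (22) and (23), which contain the result of [9] as their simplest case. Finally, we show that all three laws occur on trees, and that $\sigma$ can depend on temperature.

Let the generator $\Gamma$ be a finite connected simple graph with $M$ bonds and two terminals at distance $L$, exchanged by an automorphism. The lattice $G_0$ is one bond, and $G_{r+1}$ is obtained by replacing each bond of $\Gamma$ with a copy of $G_r$. Coordination numbers stay bounded exactly when each terminal has one neighbor, which we assume. Call these neighbors $u$ and $w$ (possibly $u=w$), and let $H$ be $\Gamma$ without its terminals. Let $p_v$ be the coordination number of $v$ in $\Gamma$, and put $p=\max p_v$. We take $p\ge3$, since $p=2$ gives the chain. Every bond of $G_r$ carries the same reduced coupling $K>0$.

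We first recall some consequences of the Lee-Yang argument. Consider a connected graph with $n$ sites, bond weights $1+ts_vs_{v'}$ and site weights $e^{i\varphi_vs_v}$, where $t=\tan^2\beta$ and $0<\beta<\pi/2$. Its partition function $Z$ is a positive multiple of $e^{i\sum\varphi_v}P$, where $P$ is a polynomial in $z_v=e^{-2i\varphi_v}$ with $P(0)=1$. Write $P=P_0+z_vP_1$. Then $P_0$ is the product of the polynomials of the components left by deleting $v$, with the variables of the neighbors of $v$ multiplied by $\cos2\beta$. Spin reversal gives $|P_1|=|P_0|$ on the unit torus. Induction and the maximum principle now show that $P_0\ne0$ and $|P_1/P_0|\le1$ on the closed polydisc, so that $P\ne0$ there as soon as one $|z_v|<1$.

Setting $z_v=0$ pins $s_v$ to $+1$. For real phases, the sum $Z_U$ with a nonempty set $U$ of spins pinned therefore has a continuous argument $\Phi_U$, vanishing at $\varphi=0$. We have

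$$Z=2|Z_v|\cos\Phi_v,\quad \frac{\partial\Phi_v}{\partial\varphi_v}=1,\quad \frac{\partial\Phi_v}{\partial\varphi_{v'}}\ge0,\quad \Big|\Phi_U-\sum_v\varphi_v\Big|\le\frac{n\pi}2.\tag{2}$$

The third relation holds because $e^{-2i\Phi_v}=z_vP_1/P_0$ has modulus at most one when all $\operatorname{Im}\varphi_{v'}\le0$. The fourth holds because pinning one more spin changes the argument by less than $\pi/2$.

Suppose that an automorphism exchanges two marked sites $v,v'$ and preserves the phases. Let $W(s,s')$ be the sum with the marked spins fixed. Then $W(+,-)=W(-,+)$ is real, and $|W(+,-)|<|W(+,+)|$ by the preceding argument. Hence, up to a positive factor,

$$W(s,s')=e^{i(\alpha_+s+\alpha_-s')}+e^{i(\alpha_-s+\alpha_+s')},\tag{3}$$

with $\alpha_++\alpha_-=\Phi_{\{v,v'\}}$ and $0<\alpha_+-\alpha_-<\pi$.

*Neither angle decreases when the phases are increased symmetrically.* Indeed, an extra phase $\psi$ on both marked sites gives $Z\propto\cos(\alpha_++\psi)\cos(\alpha_-+\psi)$. Thus $\psi=\pi/2-\alpha_\pm$ solves an equation $\Phi_v=\mathrm{const}$, and (2) applies. If $v=v'$, both (3) and the monotonicity hold with $\alpha_\pm=\Phi_v/2\pm\pi/4$.

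We can now write the recursion relations. Denote by $a_r\pm\beta_r$ the angles of the terminals of $G_r$, with the field $i\theta$ acting on all other sites. Both are nondecreasing in $\theta$, and $a_0=0$, $\tan^2\beta_0=\tanh K$. The weight (3) is proportional to $e^{ia_r(s+s')}(1+tss')$ with $t=\tan^2\beta_r$. Summing over the interiors of the copies of $G_r$ in $G_{r+1}$ thus leaves a model on $\Gamma$ with phases $\varphi_v=\theta+p_va_r$ on $H$.

Let $\chi_\pm$ be the angles of $H$ for the marked sites $u,w$. Let $R(\chi)=\arctan(t\tan\chi)$, continued to an odd increasing function that fixes the multiples of $\pi/2$. The sum $\sum_{s'}(1+tss')e^{i\chi s'}$ equals $e^{iR(\chi)s}$ times a positive factor independent of $s$. Consequently

$$a_{r+1}=a_r+F,\qquad\beta_{r+1}=B,\tag{4}$$

where

$$F\pm B=R(\chi_\pm).\tag{5}$$

For nonnegative phases,

$$\begin{gathered}\chi_++\chi_-\ge\varphi_u,\qquad \chi_-\ge0\ \text{ if }\varphi_u\ge\pi/2,\\ \chi_-\ge-\pi/4\ \text{ if }t\le1,\qquad \chi_+\ge\pi/2\ \text{ if some }\varphi_v\ge\pi/2.\end{gathered}\tag{6}$$

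To obtain the first three bounds, lower all phases except $\varphi_u=\varphi_w$ to zero. If $u=w$, this gives $\chi_\pm=\varphi_u/2\pm\pi/4$. Otherwise it gives $\chi_\pm=\varphi_u\pm\chi^0$ with $0<\chi^0<\pi/2$, and $\chi^0\le\pi/4$ when the bond weights are nonnegative. For the last bound, (2) shows that $Z_H\propto\cos\chi_+\cos\chi_-$ vanishes somewhere on the segment from $0$ to $\varphi$.

To locate the edge, introduce $\varepsilon_r=\pi/2-\theta-pa_r$. Then

$$\varepsilon_{r+1}=\varepsilon_r-pF,\qquad \varphi_v=\Big(1-\frac{p_v}p\Big)\theta+\frac{p_v}p\Big(\frac\pi2-\varepsilon_r\Big).\tag{7}$$

From now on $F$ and $B$ are regarded as functions of $(\varepsilon,\beta,\theta)$. Both $F+B$ and $F-B$ are nonincreasing in $\varepsilon$. Each $\varepsilon_r(\theta)$ is strictly decreasing and has a unique zero $\theta_r>0$. By (6), $F>0$ for $\theta>0$, so the $\theta_r$ decrease strictly to a limit $\theta_c<\pi/2$. We shall see that this limit is the edge.

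Expanding the bond weights gives

$$Z_H\propto\sum_{E}t^{|E|}\prod_{v\ \rm odd}i\sin\varphi_v\prod_{v\ \rm even}\cos\varphi_v,\tag{8}$$

where $E$ runs over the sets of bonds of $H$ and parity refers to the degree in $E$. Inserting a spin $s_v$ reverses the parity of $v$. Put $\langle s_u\rangle=im$ and $C=\langle s_us_w\rangle+m^2$. If $Z_H$ has no zero along a symmetric path from $\varphi=0$, then $|\chi_\pm|<\pi/2$, and (3) yields

$$\tan\chi_\pm=m\pm\sqrt C.\tag{9}$$

Suppose that $0\le\varphi_v\le\pi/2-\varepsilon$ and that $\varepsilon/\beta$ is large. The empty set then dominates (8) along the whole segment from $0$ to $\varphi$. Hence $m=O(1/\varepsilon)$, $C=O(1/\varepsilon^2)$ and $F,B=O(\beta^2/\varepsilon)$. One iteration multiplies $\varepsilon$ by $1-O(\beta^2/\varepsilon^2)$ and at least doubles $\varepsilon/\beta$. So there is a constant $X$, depending only on $\Gamma$, such that for $\theta\ge0$ the condition

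$$\varepsilon_r>X\beta_r\quad\text{for some }r\tag{10}$$

keeps all later $\varepsilon_j$ positive. Being open in $\theta$, it implies $\theta<\theta_c$. At $\theta=0$ we have $\varepsilon_r=\pi/2$ and $\tan\beta_{r+1}\le\tan^2\beta_r$. Thus $\beta_r(0)\to0$, and $\theta_c>0$.

Now let $0<\theta\le\theta_c$. Then $a_r\le\pi/6$, and monotonicity of $a_r-\beta_r$ gives $\beta_r\le\pi/6+\beta_r(0)$. For large $r$ we therefore have $t\le1$ and $\chi_+<\pi/2$. If $\chi_-\ge0$, then $B\le F$. If $\chi_-<0$, the convexity of $R$ on $[0,\pi/2]$ and (6) give $R(|\chi_-|)\le(1-2\theta/\pi)R(\chi_+)$. In both cases $B\le\pi F/\theta$. The increments $F$ are summable, so $\beta_r\to0$.

For $\theta<\theta_c$ we have $\varepsilon_r\ge\theta_c-\theta$, so (10) is in fact equivalent to $\theta<\theta_c$. Likewise $\theta>\theta_c$ is equivalent to $\varepsilon_r<0$ for some $r$. Both conditions are open in $K$, so $\theta_c$ is continuous in $K$. By (10) with $r=0$, it tends to $\pi/2$ as $K\to0$. It tends to $0$ as $K\to\infty$, because $2a_r/\theta$ then tends to the number of inner sites of $G_r$.

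At $\theta=\theta_c$ we must have $0<\varepsilon_r\le X\beta_r$. Together with $B\le\pi F/\theta_c$, this gives $\sum_{j>r}\beta_j=O(\varepsilon_r)=O(\beta_r)$. The tails of this series thus decrease geometrically, and

$$\beta_{r+j}\le\mathrm{const}\cdot q_0^{\,j}\beta_r,\qquad q_0<1.\tag{11}$$

We call the sequence $(\varepsilon_r,\beta_r)$ at $\theta_c$ the critical orbit.

Next we count the zeros. The full partition function of $G_r$ is a positive multiple of $\cos(\theta+a_r+\beta_r)\cos(\theta+a_r-\beta_r)$. It therefore has $2a_r/\pi+O(1)$ zeros in $(0,\theta]$, uniformly for $\theta\le\pi$. By (2) and (5), $2F=\sum_v\varphi_v+O(1)$, that is, $a_{r+1}=Ma_r+O(1)$. Hence $a_r=M^r\mathcal A(\theta)+O(1)$, where $\mathcal A$ is proportional to the limiting number of zeros per site. In particular $\mathcal A(\theta_c)=0$ and $\mathcal A(\theta_r)=O(M^{-r})$.

For a lower bound, take $\theta=\theta_r$ with $r$ large, and consider any step $j\ge r$. Since $\varepsilon_j\le0$, (6) gives $R(\chi_+)\ge\pi/2$. If $t\le1$, then $R(\chi_-)\ge-\pi/4$. If $t>1$, then $a_j>\beta_j>\pi/4$, because $a_j-\beta_j$ is already positive at $\theta_c$. In that case $\varphi_u>\pi/2$ and $R(\chi_-)\ge0$. So $F\ge\pi/8$ at every such step, and after a fixed number of steps $a_j$ exceeds twice the bound on the $O(1)$ term. With $\delta_r=\theta_r-\theta_c$, we conclude that

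$$N(\delta)\asymp M^{-r}\qquad\text{for }\ \delta_{r+1}<\delta\le\delta_r.\tag{12}$$

Thus $\theta_c$ is the edge. As in [9], we take the crossover length $\xi=L^r$ as the YL correlation length. Then (12) is the scaling relation $N\asymp\xi^{-D}$, with $D=\ln M/\ln L$.

It remains to find how fast $\delta_r$ decreases. We begin with the form of (4) at $\theta=\theta_c$, $\varepsilon=x\beta$, $\beta\to0$. Let $S$ be the subgraph of $H$ induced by the sites with $p_v=p$. Its matching polynomial is $\mu_S(x)=\sum_k(-1)^km_kx^{|S|-2k}$, where $m_k$ counts the sets of $k$ disjoint bonds. We use the following known facts [17,18].

- The zeros of $\mu_S$ are real, and the largest one, $\rho$, is at most $2\sqrt{p-1}<p$.
- The zeros of $\mu_{S-v}$ interlace those of $\mu_S$, and $\mu_S=x\mu_{S-v}-\sum_{v'\sim v}\mu_{S-v-v'}$.
- For $u\ne w$, $\mu_{S-u}\mu_{S-w}-\mu_S\mu_{S-u-w}=\sum_\Pi\mu_{S-\Pi}^2$, where $\Pi$ runs over the self-avoiding paths from $u$ to $w$ in $S$.

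For $x>\rho$ define

$$f(x)=\frac{\mu_{S-u}(x)}{\mu_S(x)},\qquad g(x)=\frac{\big[\sum_\Pi\mu_{S-\Pi}(x)^2\big]^{1/2}}{\mu_S(x)}.\tag{13}$$

Here $g=f$ if $u=w$, and we put $f=g=0$ if $u\notin S$. By interlacing, each of $f$ and $g$ is either identically zero or positive and decreasing.

In (8), an even site of $S$ contributes $\sin\varepsilon$, while $\cos\varphi_v$ stays away from zero outside $S$. A set $E$ makes at most $2|E|$ sites of $S$ odd, with equality exactly for the matchings of $S$. The sum (8) is therefore $\beta^{|S|}[\mu_S(x)+O(\beta)]\prod_{v\notin S}\cos\varphi_v$. The same count with spins inserted shows that $\beta m$ and $\beta^2C$ are analytic in $(x,\beta)$ at $\beta=0$, with values $f$ and $g^2$. No zero of $Z_H$ is met on lowering $\varepsilon/\beta$ from large values to $x$, so (9) applies and

$$F/\beta\to f(x),\qquad B/\beta\to g(x).\tag{14}$$

The convergence is locally uniform, and it extends to the $x$-derivatives if $g>0$. Put

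$$Q(x)=x-pf(x)-xg(x),\qquad x>\rho.\tag{15}$$

The recursion for $\mu$ shows by induction that, in any subgraph $S'$ of $S$, a site $v$ with fewer than $p$ neighbors satisfies $\mu_{S'-v}(p)/\mu_{S'}(p)<1/(p-1)$. Since $g\le f$, it follows that $Q(p)>0$. If $u\in S$, then $Q(x)/x$ is strictly increasing. *We call $\Gamma$ regular if $Q$ has a zero $x_*>\rho$.* Such a zero is unique and smaller than $p$.

For other generators the critical orbit may run close to a zero of $Z_H$, where (14) fails. To treat all cases together we use globally subanalytic functions, called definable below [19]. This class contains the semialgebraic functions and the sine on bounded intervals. It is closed under composition, differentiation and implicit definition, so it contains $F$ and $B$ on bounded ranges of their arguments. We need three facts.

- A definable function of $\beta$ has a convergent Puiseux expansion at $0^+$.
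- A definable set of points $(\varepsilon,\beta)$ that reaches arbitrarily small $\beta>0$ contains a definable curve $\varepsilon=c(\beta)$, $0<\beta<\beta'$.
- (Preparation theorem [20,21].) The domain of a definable function $\psi(\varepsilon,\beta)$ splits into finitely many cells bounded by definable curves. On each cell $\psi=c_1(\beta)|\varepsilon-c_2(\beta)|^kU$, with $c_1,c_2$ definable, $k$ rational and $U\asymp1$.

Fix $\theta=\theta_c$, and let $c(\beta)$ be definable, with $c(0^+)=0$ and Lipschitz constant at most $p$. Since $F\pm B$ are nonincreasing in $\varepsilon$, the function

$$\Psi_c=\varepsilon-pF-c(B)$$

increases in $\varepsilon$ with slope at least one. It has a unique zero $\varepsilon=\hat c(\beta)$, which is bounded and definable. On the critical orbit put $e_r=\varepsilon_r-c(\beta_r)$. Then $e_{r+1}=\Psi_c(\varepsilon_r,\beta_r)$, and so

$$e_r=(\hat c-c)(\beta_r)+\omega_re_{r+1},\qquad0<\omega_r\le1.\tag{16}$$

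Since $e_r\to0$, the function $\hat c-c$ either vanishes near $0$ or is asymptotic to a nonzero multiple of $\beta^k$ with $k>0$. Iterate (16) and use (11). In the first case $e_r=0$ for large $r$. In the second, $|e_r|\asymp\beta_r^k$, and *the sign of $e_r$ for large $r$ is opposite to that of $\Psi_c(c(\beta),\beta)$ for small $\beta$.* We refer to this as the sign rule.

For $c=x\beta$ with $\rho<x\le p$, we have $\Psi_c(c(\beta),\beta)=\beta[Q(x)+o(1)]$. Since $Q(p)>0$, the sign rule gives $\limsup\varepsilon_r/\beta_r<p$. For regular $\Gamma$ it gives $\varepsilon_r/\beta_r\to x_*$.

It follows that, for *any* definable $c$, the sequence $\varepsilon_r-c(\beta_r)$ is eventually zero, or has constant sign and the order of a rational power of $\beta_r$. If $|\lim c/\beta|<p$, this is the preceding result, because $c$ may be modified away from $0$. Otherwise $c(\beta_r)$ dominates $\varepsilon_r$. By the preparation theorem, the same alternative holds for $\psi(\varepsilon_r,\beta_r)$ whenever $\psi$ is definable.

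If this sequence has order $\beta_r^k$, apply the alternative to $\psi\beta^{-k}-y$ for every real $y$. The bounded sequence $\psi\beta_r^{-k}$ crosses each level only finitely often, so it converges. Its distance from the limit is again zero or a power of $\beta_r$. Thus *every definable function either vanishes eventually on the critical orbit, or satisfies*

$$\psi(\varepsilon_r,\beta_r)=\psi_0\,\beta_r^k\,[1+O(\beta_r^\gamma)],\qquad\psi_0\ne0,\quad k\in\mathbb Q,\quad\gamma>0.\tag{17}$$

In particular $\varepsilon_r/\beta_r$ has a limit $x_c\in[0,p)$. Let $\Psi=\varepsilon-pF-x_cB$, and let $\Lambda_r\ge1$ be the value of $\partial_\varepsilon\Psi$ on the orbit. Let $\varepsilon=\mathcal E(\beta)$ solve $\varepsilon=pF$, and put $\eta_r=\varepsilon_r-\mathcal E(\beta_r)$. By (16) with $c=0$, we have $0<\eta_r\le\varepsilon_{r+1}$. With relative errors $O(\beta_r^\gamma)$,

$$\beta_{r+1}\simeq q\beta_r^\kappa,\qquad\Lambda_r\simeq\Lambda\beta_r^{-b},\qquad\eta_r\simeq\eta\beta_r^k,\tag{18}$$

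where $b\ge0$ and $k\ge1$. By (11), either $\kappa>1$, or $\kappa=1$ and $q<1$.

These three sequences determine $\delta_r$. With primes denoting $\theta$-derivatives at $\theta_c$, put $\ell_r=-(\varepsilon_r-x_c\beta_r)'=1+pa_r'+x_c\beta_r'$. Since $|\beta_r'|\le a_r'$, we have $\ell_r\ge1$ and $\ell_r\asymp1+a_r'$. The chain rule gives

$$\ell_{r+1}=\Lambda_r\Big[\ell_r-\Big(x_c+\frac{\partial_\beta\Psi}{\partial_\varepsilon\Psi}\Big)\beta_r'\Big]-\partial_\theta\Psi .$$

By (7) and monotonicity, $0\le-\partial_\theta\Psi\le p\Lambda_r$.

The quantity in round brackets tends to zero. Otherwise, by (17), for some small rational $\gamma>0$ the tail of the orbit would lie in the definable set where this quantity has modulus at least $\gamma$, while $|\varepsilon-x_c\beta|$ and $|\Psi|$ are at most $\beta^{1+\gamma}$. Along a definable curve in that set, termwise differentiation gives $d\varepsilon/d\beta\to x_c$ and $d\Psi/d\beta\to0$. Dividing the latter relation by $\partial_\varepsilon\Psi\ge1$ yields a contradiction. Using (17) once more, we obtain

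$$\ell_{r+1}=\Lambda_r\ell_r\,[1+O(\beta_r^\gamma)+O(1/\ell_r)],\tag{19}$$

where the last term is nonnegative.

We also need a lower bound on $\Lambda_r$. Since $p_u\ge2$, we have $-\partial_\varepsilon\chi_+\ge1/p$. Also $dR/d\chi\ge\sin^2R/t$. Therefore $\Lambda_r\ge1+\sin^2\beta_{r+1}/(2\tan^2\beta_r)$. If $\kappa=1$, it follows that $\ell_r$ grows at least geometrically. The errors in (19) are then summable, and $\ell_r\asymp\prod_{j<r}\Lambda_j$.

Now move $\theta$ from $\theta_c$ to $\theta_{r+1}$. Write $\delta=\delta_{r+1}$, and let $\Delta\le\varepsilon_r/p$ be the increase of $a_r$. The point $(\varepsilon_r,\beta_r)$ moves to $(\tilde\varepsilon,\tilde\beta)$, with $\tilde\varepsilon=\varepsilon_r-\delta-p\Delta$ and $|\tilde\beta-\beta_r|\le\Delta$. By (7),

$$F(\tilde\varepsilon,\tilde\beta,\theta_c)\le F(\tilde\varepsilon,\tilde\beta,\theta_{r+1})=\tilde\varepsilon/p\le F(\tilde\varepsilon-p\delta,\tilde\beta,\theta_c),$$

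so that $0\le\tilde\varepsilon-\mathcal E(\tilde\beta)\le p\delta$. Since $0<\mathcal E(\beta_r)<\varepsilon_r$, the Puiseux series $\mathcal E$ has a Lipschitz constant smaller than $p$ near $0$. Hence $\eta_r\asymp\delta+\Delta$.

To estimate $\Delta$, note that $e^{-4ia_r}=W(-,-)/W(+,+)$ is a finite Blaschke product in $e^{-2i\theta}$. Thus $\tan2a_r$ is an odd periodic meromorphic function of $\theta$ that preserves the upper half-plane. Its derivative is a sum of terms $(\theta-\theta^{(j)})^{-2}$ with positive coefficients. The poles $\theta^{(j)}$ are real and symmetric, and lie outside $[-\theta_r,\theta_r]$, where $|2a_r|\le\pi/3$. Consequently $da_r/d\theta\ge a_r'/4$ on $[\theta_c,\theta_r]$. Also, for any $\vartheta<1$, we have $da_r/d\theta\le4(1-\vartheta)^{-2}a_r'$ on $[\theta_c,\theta_c+\vartheta\delta_r]$. This gives

$$\min\big(\vartheta\delta_r,\ c_\vartheta\,\eta_r/\ell_r\big)\le\delta_{r+1}\le\mathrm{const}\cdot\eta_r/\ell_r,\qquad c_\vartheta>0.$$

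By (18) and (19), the ratio of consecutive values of $\eta_r/\ell_r$ is eventually below some $\vartheta<1$. With that choice, induction yields

$$\delta_{r+1}\asymp\eta_r/\ell_r.\tag{20}$$

There are three cases. If $\kappa=1$ and $b=0$, then $\beta_r\asymp q^r$ and $\delta_r\asymp\lambda^{-r}$, with $\lambda=\Lambda q^{-k}$. If $\kappa=1$ and $b>0$, then $\ln(1/\delta_r)=\frac12br^2\ln(1/q)+O(r)$. If $\kappa>1$, then $\ln(1/\beta_r)\asymp\kappa^r$ and $0\le\ln\ell_r=O(\kappa^r)$, so $\ln(1/\delta_r)\asymp\kappa^r$. In each case $\delta$ determines the index $r$ in (12) up to a bounded error. *This proves (1), with, respectively,*

$$\sigma=\frac{\ln M}{\ln\lambda}-1,\qquad A=\frac{\sqrt2\,\ln M}{\sqrt{b\ln(1/q)}},\qquad A'=\frac{\ln M}{\ln\kappa}.\tag{21}$$

For regular generators the constants are explicit. Suppose first that $u$ and $w$ lie in the same component of $S$. Then (14) gives $\kappa=1$, $q=g(x_*)$, $b=0$ and $\Lambda=Q'(x_*)$. Since $x_*-pf(x_*)>0$, we have $\lim\mathcal E/\beta<x_*$, so $k=1$. *At every temperature, therefore, $N\asymp\delta^{1+\sigma}$ and $\xi\asymp\delta^{-\nu_c}$, with*

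$$\sigma=\frac{\ln M}{\ln\lambda}-1,\qquad\nu_c=\frac{\ln L}{\ln\lambda},\qquad\lambda=\frac{Q'(x_*)+g(x_*)}{g(x_*)}\tag{22}$$

*and $\lambda g(x_*)=1-pf'(x_*)-x_*g'(x_*)$.* In the expression for $\Lambda$ above, $Q$ is differentiated with the coefficient of $g$ held at $x_c=x_*$, so that $\Lambda=1-pf'(x_*)-x_*g'(x_*)$. In (22), $Q'$ is the full derivative of (15).

Suppose instead that $\Gamma$ is regular and that $u,w$ lie in different components of $S$. Let $j\ge1$ be the least number of sites outside $S$ on a path from $u$ to $w$. Call the components of $S$, and the single sites outside $S$, blocks. Give each bond $e$ between blocks its own coupling $t_e=\beta^{2-n_e}k_e$, where $n_e$ is the number of its ends outside $S$.

The power counting in (8) shows that $\beta^2C$ is analytic in $x,\beta$ and the $k_e$ near $(x_*,0,0)$. It vanishes unless the bonds with $k_e\ne0$ link the blocks of $u$ and $w$. At the actual values $k_e\simeq\beta^{n_e}$, every monomial in the $k_e$ is thus $O(\beta^{2j})$. This order is reached only by the products along simple chains of blocks with $j$ sites outside $S$. To first order in each bond of such a chain, $C$ factorizes into the truncated two-spin correlations of the blocks. After scaling, these tend to $1+\tan^2\varphi_v$ for a single site and to a positive sum of squares, as in (13), for a component. No cancellation occurs, and $B\asymp t\sqrt C\asymp\beta^{1+j}$. *At every temperature, therefore,*

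$$N(\delta)\asymp[\ln(1/\delta)]^{-\ln M/\ln(1+j)}.\tag{23}$$

The simplest example is a path of four bonds with one leaf added at $u$ and one at $w$. It has $x_*=\sqrt3$, $M=6$ and $j=1$.

The lattices of [9] are generated by a star with $p$ bonds. There $S=\{u\}$ and $f=g=1/x$, so $\lambda=2x_*=1+\sqrt{1+4p}$. With $M=p$ and $L=2$, (22) proves the exponents of [9] for all $p\ge3$ and all temperatures. Those values of $\sigma$ lie below $1$, but no such bound holds in general. Replacing the dangling bond of the $p=3$ star by a path of $n$ bonds gives $\sigma=\ln(n+2)/\ln(1+\sqrt{13})-1$, which is unbounded.

Formula (22) also explains the agreement with the Gaussian model. It states that $\lambda$ is the multiplier of the map $x\mapsto(x-pf)/g$ at $x_*$. In the same scaling limit, Gaussian decimation gives this map with $f,g$ replaced by the entries $\mathcal G_{uu},\mathcal G_{uw}$ of the resolvent of the adjacency matrix of $S$. The two maps coincide when $S$ is a forest, since its matching and characteristic polynomials then agree [18].

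With loops the agreement can fail. Let $H$ be the complete graph on four sites with the bond $uw$ removed, so that $p=3$, $M=7$ and $S=H$. Then

$$f=\frac{x^3-3x}{x^4-5x^2+2},\qquad g=\frac{\sqrt{2x^2+2}}{x^4-5x^2+2},$$

which gives $x_*=\sqrt7$ and $\lambda=169/8$. The Gaussian map has $\mathcal G_{uu}+\mathcal G_{uw}=(x-1)/(x^2-x-4)$ and $\mathcal G_{uu}-\mathcal G_{uw}=1/x$. Its fixed point is $x=3$, and its multiplier is $21$.

We finally turn to a family of trees $\Gamma_n$, $0\le n\le5$, with $p=6$, which shows what happens when regularity is lost. It is built as follows.

- The site $v_0=u=w$ is joined to the two terminals, to three leaves, and to a site $v_1$.
- The site $v_1$ has one child $v_2$, which has five children $v_3$.
- Each $v_3$ has $n$ children $v_4$ and $5-n$ leaves.
- Each $v_4$ has five leaves.

Here $M=37+25n$, $\rho=\sqrt{5+n}$ and $Q=x-6/x-1$, which vanishes at $x=3$. For $n\le3$ the generator is regular and $\lambda=6$.

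For $n=4,5$ put $\varepsilon=\rho\beta+y\beta^2$, $a=(\pi/2-\theta_c)/6$, $\tau_1=\cot5a$ and $\tau_2=\cot4a$. As on the Cayley tree [15], the phase $\Phi$ of the branch rooted at a site is its own $\varphi$ plus the sum of $R(\Phi)$ over its children. Write $\pi/2-d_k$ for this phase at $v_k$. A leaf contributes $\tau_1\beta^2+O(\beta^3)$ to its parent, and a child with $d_k\asymp\beta$ contributes $\beta^2/d_k+O(\beta^3)$. Up to $O(\beta^3)$,

$$d_4=\varepsilon-5\tau_1\beta^2,\quad d_3=\varepsilon-(5-n)\tau_1\beta^2-\frac{n\beta^2}{d_4},\quad d_2=\varepsilon-\frac{5\beta^2}{d_3}=Y\beta^2,$$

where $5Y=2\rho^2y-(25+5n-n^2)\tau_1$. Further,

$$\begin{aligned}d_1&=\arctan Y-\arctan\tau_2+O(\beta),\\ d_0&=\varepsilon-3\tau_1\beta^2-R(\pi/2-d_1)+O(\beta^3).\end{aligned}\tag{24}$$

When $d_0\asymp\beta$, both $F$ and $B$ equal $\beta^2/d_0+O(\beta^3)$. These expansions are analytic in the scaled variables and may be differentiated.

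Take $n=4$, so that $\rho=3$. For $Y>\tau_2$,

$$F,B=\frac\beta3-\frac{y-V(y)}9\beta^2+O(\beta^3),\qquad V(y)=3\tau_1+\tau_2+\frac{1+\tau_2^2}{Y-\tau_2}.\tag{25}$$

For the curve $c=3\beta+y\beta^2$ this gives $\Psi_c(c(\beta),\beta)=[17y/9-V(y)]\beta^2+O(\beta^3)$. The bracket increases from $-\infty$ to $\infty$. By the sign rule, $(\varepsilon_r-3\beta_r)/\beta_r^2$ tends to its zero $y_*$. Hence $\kappa=1$, $q=1/3$, $b=0$ and $\Lambda=2-V'(y_*)$.

For small $\beta$, the quantity $\varepsilon-6F$ is positive if $Y>\tau_2$. It is negative if $Y<\tau_2$, since then $d_1<0$ and $F>\pi/4$. The curve $\mathcal E$ therefore corresponds to $Y=\tau_2$, and $k=2$. In terms of $\zeta=[Y(y_*)-\tau_2]\sin4a$, we obtain a power law with

$$\sigma=\frac{\ln137}{\ln\big[18+162/(5\zeta^2)\big]}-1,\tag{26}$$

where $\zeta$ is the positive root of

$$85\zeta^2-(77\cos4a-7\sin4a\cot5a)\,\zeta-162=0.\tag{27}$$

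We have shown that $\theta_c$ is continuous in $K$, with limits $\pi/2$ and $0$. So $a$ runs continuously from $0$ at infinite temperature to $\pi/12$ at zero temperature. The bracket in (27) goes from $357/5$ to $49-7\sqrt3$, and $\sigma$ from about $0.49$ to about $0.44$. *On this tree, which has uniform couplings and bounded coordination number, the edge exponent is a continuous nonconstant function of temperature.*

For $n=5$ we have $\rho=\sqrt{10}$. Given $0<\omega<\rho$, the implicit function theorem applied to (24) provides an analytic curve $c=\rho\beta+O(\beta^2)$ on which $d_1=\beta/\omega$. On it $d_0=(\rho-\omega)\beta+O(\beta^2)$, and

$$\Psi_c=\Big[\rho-\frac{6+\rho}{\rho-\omega}\Big]\beta+O(\beta^2).$$

The bracket changes sign once, at $\omega=(4-\rho)/\rho$. The sign rule confines the orbit between the curves with nearby values of $\omega$, so $\kappa=1$ and $q=\rho/(6+\rho)$. In this region $\partial_\varepsilon d_1\asymp\beta^{-2}$, while $\partial d_0/\partial d_1\asymp1$ and $-\partial F/\partial d_0\asymp1$. Thus $b=2$ and, at every temperature,

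$$N(\delta)\asymp\exp\left[-\ln162\,\sqrt{\frac{\ln(1/\delta)}{\ln(1+6/\sqrt{10})}}\ \right].\tag{28}$$

To summarize, the three laws (1) exhaust the YL edge singularities of the Ising ferromagnet on symmetric hierarchical lattices of bounded coordination number, and each of them occurs on a tree. For regular generators the exponents are independent of temperature and are given by (22) and (23). Example (26) shows that temperature independence can fail without regularity. Our estimates concern the integrated density and hold up to bounded factors, so they leave room for oscillating amplitudes of the kind discussed in [7,8]. They do not cover fractals with three or more terminals, such as the gaskets of [12,13], for which the corresponding classification remains open.
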